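\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ocn}{\odot}
\newcommand{\tim}{\rightthreetimes}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cone}{cone}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Contra}{\textsf{--Contra}}
\newcommand{\Hot}{\mathsf{Hot}}
\newcommand{\R}{\mathfrak R}
\newcommand{\N}{\mathcal N}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
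\newcommand{\fS}{\mathfrak S}
\newcommand{\fT}{\mathfrak T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sS}{\mathsf S}
\newcommand{\boZ}{\mathbb Z}
\newcommand{\boQ}{\mathbb Q}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{qst}[thm]{Question}

\begin{document}

\title[Neeman's theorem for contramodules]{A short proof of Neeman's
theorem for contramodules via Villamayor's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positselski gave six equivalent descriptions of the acyclic complexes of
flat contramodules with flat cocycles, over a complete, separated
topological ring with a countable base of open two-sided ideals.
We give a short direct proof of his theorem, based on an approximate
form of Villamayor's flatness criterion.
It uses no accessibility theorems and no cotorsion pairs of complexes,
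and it does not assume the corresponding theorems for modules.
It needs only a countable base of open right ideals, which answers
a question of Positselski.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A complex of flat modules is called \emph{pure acyclic} if it is acyclic
and its modules of cocycles are flat.
Strengthening the periodicity theorem of Benson and
Goodearl~\cite[Theorem~2.5]{BG}, Neeman~\cite[Theorem~8.6]{Neem} proved
that a complex of flat modules is pure acyclic exactly when all
morphisms into it from complexes of projective modules are
null-homotopic.
The work of Bazzoni, Cort\'es-Izurdiaga, and
Estrada~\cite[Theorem~5.3]{BCE} gives a mirror description, in terms of
morphisms into complexes of cotorsion modules.

Positselski~\cite[Theorem~11.1]{Pbc} carried both results over to left
contramodules over a complete, separated topological ring $\R$ in which
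countably many open two-sided ideals form a base at zero.
For a complex $\fF^\bu$ of flat $\R$-contramodules, he proved
the equivalence of these conditions:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $\fF^\bu$ is \emph{contraacyclic}: all morphisms into $\fF^\bu$
from complexes of projective contramodules are null-homotopic;
\item $\fF^\bu$ is \emph{pure acyclic}: it is acyclic, and its cocycles
are flat contramodules;
\item $\fF^\bu$ lies in the closure of the class of contractible
complexes of flat contramodules under extensions and directed colimits;
\item $\fF^\bu$ is the colimit of an $\aleph_1$-directed system of
complexes $\Tot(\fK^\bu\to\fL^\bu\to\fM^\bu)$, where
$0\to\fK^\bu\to\fL^\bu\to\fM^\bu\to0$ is an exact sequence of complexes
with countably presentable flat terms;
\item all morphisms from $\fF^\bu$ to complexes of cotorsion
contramodules are null-homotopic;
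\item all morphisms from $\fF^\bu$ to complexes of flat cotorsion
contramodules are null-homotopic.
\end{enumerate}

Our purpose is to prove this equivalence by a short and elementary
argument.
The argument never uses that the ideals are two-sided.
So it proves the theorem for a countable base of open \emph{right}
ideals, as asked in~\cite[Question~11.3]{Pbc}.

The proof in~\cite{Pbc} rests on the $\aleph_1$-accessibility of
the categories of flat contramodules, of their complexes, and of their
pure acyclic complexes.
These results come from~\cite{Pflcc}.
There they are derived from Ulmer's theorems on limits of accessible
categories, by viewing a flat contramodule as a tower of modules over
the discrete quotient rings of~$\R$.
The equivalence of (ii)--(iv) is imported
from~\cite[Theorem~13.2]{Pflcc}, and (v) and~(vi) are reached by
building a complete cotorsion pair in the category of complexes.
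For two-sided ideals, the implication (ii)$\Rightarrow$(i) can also be
reduced quickly to Neeman's theorem~\cite[Remark~5.4]{Pbc}.
For right ideals, Positselski and \v S\v tov\'\i\v cek~\cite{PScomp}
obtained (i)$\Leftrightarrow$(ii) when $\R$ is topologically right
coherent, from a description of the compact generators of
the contraderived category.

We work instead with one factorization statement,
Theorem~\ref{factorization}.
It says that a morphism from a countably presentable complex to a pure
acyclic one passes through the colimit of a sequence of countably
generated free complexes.
The model is Villamayor's lemma (\cite[Proposition~2.2]{Chase},
\cite[Theorem~4.23]{Lam}): if a free module $Q$ maps onto a flat
module~$F$, then each element of the kernel is killed by an endomorphism
of $Q$ over~$F$.
For contramodules we prove this modulo any prescribed open right ideal.
That is enough, because one can compose countably many such
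endomorphisms, and flat contramodules are separated.

Beyond formal properties of contramodules, the proof quotes only three
foundational facts of Positselski and Rosick\'y~\cite{PR}.
They are stated in Theorem~\ref{background}, and none of them concerns
complexes.
We also use several known devices: Eklof's lemma, Lenzing's criterion,
the filtration of a complex of free objects by small pieces, and
the reduction of directed colimits to transfinite extensions.
Each is credited and proved where it occurs.

Sections~\ref{flat-secn} and~\ref{pure-secn} are preliminary, and
Section~\ref{telescope-secn} proves the factorization theorem.
Conditions (iii) and~(iv) are treated in Section~\ref{colimit-secn},
condition~(i) in Sections~\ref{to-contra-secn}
and~\ref{from-contra-secn}, and conditions (v) and~(vi) in
Section~\ref{cotorsion-secn}.
Section~\ref{final-secn} assembles the theorem and deduces
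the associated triangulated equivalences.

\section{Flat Contramodules} \label{flat-secn}

Throughout, $\R$ is a complete, separated topological ring with a base
of neighborhoods of zero $\R=\fI_0\supset\fI_1\supset\dotsb$ formed by
open right ideals.
Contramodules are left $\R$-contramodules, and discrete modules are
discrete right $\R$-modules.
For the definitions and formal properties recalled here,
see~\cite[Sections~1.2 and~5]{PR}.

For a set $X$, let $\R[[X]]$ be the set of formal sums
$\sum_{x\in X}r_xx$ such that each open right ideal contains almost all
the coefficients~$r_x$.
Such a sum has countable support.
A \emph{contramodule} is a module over the monad $X\mapsto\R[[X]]$; in
particular, it is an $\R$-module in which such sums can be evaluated.
Contramodules form a locally presentable abelian category $\R\Contra$,
in which exactness is tested on the underlying groups.
Since supports are countable, $\aleph_1$-filtered colimits are computed
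on the underlying sets.

The contramodules $\R[[X]]$ are the \emph{free} ones, and their direct
summands are the projective ones.
A contramodule is \emph{countably presentable} if it is the cokernel of
a morphism $\R[[Y]]\to\R[[X]]$ with $X$ and $Y$ countable.
A complex is called countably presentable if its terms are.
These classes are closed under countable colimits.

For an open right ideal $\fI$ and a contramodule $\fM$, the subgroup
$\fI\tim\fM\subset\fM$ consists of the values of the sums with all
coefficients in~$\fI$.
We write $\fM_\fI=\fM/(\fI\tim\fM)$.
An element of $\R[[X]]$ lies in $\fI\tim\R[[X]]$ if and only if its
coefficients lie in~$\fI$.
If $\fJ\supset\fI$ is another open right ideal, then splitting off
the finitely many terms with coefficients outside $\fI$ gives
\begin{equation} \label{finite-part}
 \fJ\tim\fM=\fI\tim\fM+\fJ\fM,
\end{equation}
where $\fJ\fM$ is the usual product, made of finite sums.

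The \emph{contratensor product} $\N\ocn\fM$ of a discrete module $\N$
and a contramodule $\fM$ is an abelian group.
It preserves colimits in each argument, and $(\R/\fI)\ocn\fM=\fM_\fI$.
The group $\N^+=\Hom_\boZ(\N,\boQ/\boZ)$ is a contramodule, and there is
a natural isomorphism
\begin{equation} \label{adjunction}
 \Hom^\R(\fM,\N^+)\simeq\Hom_\boZ(\N\ocn\fM,\,\boQ/\boZ).
\end{equation}
Here $\Hom^\R$ and $\Ext^{\R,1}$ are taken in $\R\Contra$.
For two complexes, $\Hom^\R$ denotes the Hom complex, formed using
products.

A contramodule $\fF$ is \emph{flat} if the functor ${-}\ocn\fF$ is exact.
Projective contramodules are flat, and so are coproducts and directed
colimits of flat ones.
A contramodule $\fC$ is \emph{cotorsion} if $\Ext^{\R,1}(\fF,\fC)=0$ for
all flat~$\fF$.

\begin{thm}[Positselski--Rosick\'y] \label{background}
\leavevmode\par
\textup{(a)} For a flat contramodule $\fF$, the map
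$\fF\to\varprojlim_m\fF_{\fI_m}$ is bijective.
In particular, $\bigcap_m\fI_m\tim\fF=0$.

\textup{(b)} Let $0\to\fK\to\fL\to\fF\to0$ be exact, with $\fF$ flat.
Then $\fK$ is flat if and only if $\fL$ is.
In that case the sequence stays exact under $\N\ocn{-}$ for every
discrete module~$\N$.

\textup{(c)} Every contramodule $\fM$ fits into an exact sequence
$0\to\fC\to\fG\to\fM\to0$ with $\fG$ flat and $\fC$ cotorsion.
\end{thm}

Parts (a) and~(b) come from~\cite[Sections~6--7]{PR} and are restated
in~\cite[Lemmas~8.1, 8.3, and~8.4]{Pflcc}.
Part~(c) is contained in~\cite[Corollary~7.8]{PR}.
We use it once, to produce flat cotorsion contramodules in
Theorem~\ref{coacyclic-are-pure}.

\section{Pure Acyclic Complexes} \label{pure-secn}

We need the following form of Eklof's lemma~\cite[Lemma~1]{ET}.

\begin{lem} \label{eklof}
Let $\alpha$ be an ordinal and $(A_\beta^\bu)_{\beta\le\alpha}$
an inverse system of complexes of abelian groups.
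Suppose that $A_0^\bu=0$, that
$A_\beta^\bu=\varprojlim_{\gamma<\beta}A_\gamma^\bu$ for limit
ordinals~$\beta$, and that each map $A_{\beta+1}^\bu\to A_\beta^\bu$ is
surjective with acyclic kernel.
Then $A_\alpha^\bu$ is acyclic.
\end{lem}

\begin{proof}
Given a cocycle of $A_\alpha^\bu$ with images $a_\beta\in A_\beta^\bu$,
we construct compatible elements $b_\beta$ with $db_\beta=a_\beta$.
At limit steps, take the limit.
At a successor step, lift $b_\beta$ to $b\in A_{\beta+1}^\bu$.
Then $a_{\beta+1}-db$ is a cocycle in the kernel, so it equals $dc$ for
some $c$ in the kernel.
Put $b_{\beta+1}=b+c$.
\end{proof}

\begin{lem} \label{criterion}
For a complex $\fF^\bu$ of flat contramodules, the following are
equivalent:
\begin{enumerate}
\item $\fF^\bu$ is pure acyclic;
\item $\fF^\bu_\fI$ is acyclic for every open right ideal\/ $\fI$;
\item $\N\ocn\fF^\bu$ is acyclic for every discrete module $\N$.
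\end{enumerate}
\end{lem}

\begin{proof}
Theorem~\ref{background}(b) gives (1)$\Rightarrow$(2).
The functor ${-}\ocn\fF^\bu$ is exact and preserves directed colimits,
and every discrete module is a directed union of finitely iterated
extensions of modules $\R/\fI$.
This gives (2)$\Rightarrow$(3).

Assume~(3).
Then $\fF^\bu=\varprojlim_m\fF^\bu_{\fI_m}$ is acyclic by
Theorem~\ref{background}(a) and Lemma~\ref{eklof}.
So its contramodule $\mathfrak Z^n$ of $n$-cocycles is the cokernel of
$\fF^{n-2}\to\fF^{n-1}$.
By~(3), the map $\N\ocn\mathfrak Z^n\to\N\ocn\fF^n$ is injective for
all~$\N$.
Thus the right exact functor ${-}\ocn\mathfrak Z^n$ is a subfunctor of
an exact functor, and is therefore exact.
\end{proof}

\begin{cor} \label{exact-colimits}
Directed colimits of short exact sequences of flat contramodules are
exact.
\end{cor}

\begin{proof}
Such sequences are pure acyclic complexes, and condition~(3) is
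preserved by directed colimits.
\end{proof}

\section{Factorization through Telescopes} \label{telescope-secn}

The \emph{free complex} $\fD^\bu(X)$ on a graded set
$X=\bigsqcup_{n\in\boZ}X^n$ has the terms
$$
 \fD^n(X)=\R[[X^n\sqcup dX^{n-1}]],
$$
where $dX^{n-1}$ is a copy of $X^{n-1}$.
Its differential is given by $x\mapsto dx\mapsto0$.
It is contractible, and morphisms $\fD^\bu(X)\to\fM^\bu$ are the same as
degree-preserving maps of sets $X\to\fM^\bu$.
A \emph{telescope} is the colimit of a sequence of morphisms of
complexes
$$
 \fD^\bu(X_0)\rarrow\fD^\bu(X_1)\rarrow\fD^\bu(X_2)\rarrow\dotsb
$$
in which all the sets $X_i$ are countable.
Here is the key result of the paper.

\begin{thm} \label{factorization}
Every morphism from a countably presentable complex to a pure acyclic
complex of flat contramodules factors through a telescope.
\end{thm}

The proof takes two lemmas.

\begin{lem} \label{telescope}
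For every telescope $\fT^\bu$ there is an exact sequence
\begin{equation} \label{telescope-sequence}
 0\rarrow\fE^\bu\rarrow\fE^\bu\rarrow\fT^\bu\rarrow0,
\end{equation}
where $\fE^\bu$ is a free complex on a countable set.
The terms of\/ $\fT^\bu$ are flat, countably presentable, and of
projective dimension at most\/~$1$.
\end{lem}

\begin{proof}
Put $\fE^\bu=\coprod_i\fD^\bu(X_i)$, and let $s$ be the endomorphism of
$\fE^\bu$ given by the transition maps.
Then $\fT^\bu$ is the cokernel of $1-s$.
For each~$m$, the map $1-s$ is injective on the direct sum
$\fE^\bu_{\fI_m}=\bigoplus_i\fD^\bu(X_i)_{\fI_m}$.
So its kernel on $\fE^\bu$ lies in $\bigcap_m\fI_m\tim\fE^\bu=0$.
The terms of $\fT^\bu$ are flat, being directed colimits of free
contramodules, and the rest follows from~\eqref{telescope-sequence}.
\end{proof}

The second lemma is our version of Villamayor's.

\begin{lem} \label{villamayor}
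Let $\pi\colon\fQ^\bu=\fD^\bu(X)\to\fF^\bu$ be a surjective morphism
onto a pure acyclic complex of flat contramodules.
Let $k\in\fQ^n$ satisfy $\pi(k)=0$, and let\/ $\fI$ be an open right
ideal.
Then $\fQ^\bu$ has an endomorphism $e$ with $\pi e=\pi$ and
$e(k)\in\fI\tim\fQ^n$.
\end{lem}

\begin{proof}
Put $\fK^\bu=\ker\pi$.
For every open right ideal $\fJ$, the sequence
$0\to\fK^\bu_\fJ\to\fQ^\bu_\fJ\to\fF^\bu_\fJ\to0$ is exact by
Theorem~\ref{background}(b), and its last two terms are acyclic.
Hence
\begin{equation} \label{purity}
 \fK^\bu\cap(\fJ\tim\fQ^\bu)=\fJ\tim\fK^\bu,
 \qquad\text{and $\fK^\bu_\fJ$ is acyclic.}
\end{equation}
Write
$$
 k=\sum_{x\in X^n}u_x\,x+\sum_{y\in X^{n-1}}v_y\,dy,
$$
and consider the open right ideals $\fJ=\fI+\sum_xu_x\R$ and
$\fJ'=\fJ+\sum_yv_y\R$.
By~\eqref{purity}, we have $k\in\fJ'\tim\fK^n$ and
$dk=\sum_xu_x\,dx\in\fJ\tim\fK^{n+1}$.
So $k$ is a cocycle in the complex
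$(\fJ'\tim\fK^\bu)/(\fJ\tim\fK^\bu)$.
This complex is acyclic, as it is the kernel of the surjection
$\fK^\bu_\fJ\to\fK^\bu_{\fJ'}$.
Using~\eqref{finite-part}, we get
$$
 k\in\fJ\tim\fK^n+d(\fJ'\tim\fK^{n-1})
 =\fI\tim\fK^n+\sum_xu_x\fK^n+\sum_yv_y\,d\fK^{n-1}.
$$
That is, $k=c+\sum_xu_xa_x+\sum_yv_y\,db_y$ with $c\in\fI\tim\fK^n$,
$a_x\in\fK^n$, and $b_y\in\fK^{n-1}$, where almost all $a_x$ and $b_y$
vanish.
Define $e$ by $e(x)=x-a_x$ and $e(y)=y-b_y$, fixing the other elements
of~$X$.
Then $\pi e=\pi$ and $e(k)=c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{factorization}]
Let $f\colon\fM^\bu\to\fF^\bu$ be the given morphism.
Choose a surjection $q\colon\fD^\bu(X_0)\to\fM^\bu$ with $X_0$ countable.
By Schanuel's lemma in each degree, $\ker q$ is generated by
a countable set $P$ of homogeneous elements.
Enlarge $X_0$ to a graded set $X$ so that $fq$ extends to a surjection
$\pi\colon\fQ^\bu=\fD^\bu(X)\to\fF^\bu$.

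List all the pairs $(p,m)$ with $p\in P$ and $m\ge0$ as
$(p_i,m_i)_{i\ge0}$.
By Lemma~\ref{villamayor}, we can choose successively endomorphisms
$e_0,e_1,\dotsc$ of $\fQ^\bu$ such that
$$
 \pi e_i=\pi\qquad\text{and}\qquad
 e_i\bigl(e_{i-1}\dotsm e_0(p_i)\bigr)\in\fI_{m_i}\tim\fQ^\bu.
$$
Since supports are countable, we can then choose countable subsets
$X_1,X_2,\dotsc$ of $X$ such that $e_i$ maps $\fD^\bu(X_i)$ into
$\fD^\bu(X_{i+1})$.
Let $\fT^\bu$ be the colimit of this sequence.
The restrictions of~$\pi$ define a morphism $\fT^\bu\to\fF^\bu$, and
the composition $\fD^\bu(X_0)\to\fT^\bu\to\fF^\bu$ is~$fq$.

The element $e_i\dotsm e_0(p_i)$ has its coefficients in $\fI_{m_i}$, so
it lies in $\fI_{m_i}\tim\fD^\bu(X_{i+1})$.
Hence the image in $\fT^\bu$ of each $p\in P$ lies in
$\bigcap_m\fI_m\tim\fT^\bu$.
This intersection is zero by Theorem~\ref{background}(a), since
the terms of $\fT^\bu$ are flat.
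So $\fD^\bu(X_0)\to\fT^\bu$ descends to a morphism $\fM^\bu\to\fT^\bu$,
through which $f$ factors.
\end{proof}

\begin{cor} \label{one-term}
Every morphism from a countably presentable contramodule $\fM$ to a flat
contramodule $\fF$ factors through a countably presentable flat
contramodule of projective dimension at most\/~$1$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{factorization} to the induced morphism
$\cone(\id_\fM)\to\cone(\id_\fF)$, take the components of degree~$0$,
and use Lemma~\ref{telescope}.
\end{proof}

\section{Pure Acyclic Complexes as Directed Colimits}
\label{colimit-secn}

This section proves (ii)$\Rightarrow$(iv), together with a description
closer to the Govorov--Lazard theorem.

\begin{thm} \label{pure-are-colimits}
Every pure acyclic complex $\fF^\bu$ of flat contramodules is

\textup{(a)} an $\aleph_1$-directed colimit of telescopes;

\textup{(b)} an $\aleph_1$-directed colimit of total complexes of
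sequences of the form~\eqref{telescope-sequence}.
\end{thm}

We use a variant of Lenzing's criterion~\cite[Proposition~2.1]{Len}.

\begin{lem} \label{lenzing}
Let\/ $\sS$ be a class of countably presentable complexes.
Suppose that every morphism from a countably presentable complex to
$\fF^\bu$ factors through a member of\/~$\sS$.
Then $\fF^\bu$ is an $\aleph_1$-directed colimit of members of\/~$\sS$.
\end{lem}

\begin{proof}
Consider the essentially small category of morphisms
$\fS^\bu\to\fF^\bu$ with $\fS^\bu\in\sS$.
A countable diagram in it has a cocone, by the hypothesis applied to
the colimit of the complexes involved.
So the category is $\aleph_1$-filtered, and the colimit of all its
complexes $\fS^\bu$ is computed on the underlying sets.

This colimit maps onto $\fF^\bu$, by the hypothesis applied to free
complexes on one generator.
The map is injective: if $s\in\fS^n$ vanishes in $\fF^n$, apply
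the hypothesis to the quotient of $\fS^\bu$ by the subcomplex generated
by~$s$.
Finally, an $\aleph_1$-filtered colimit can be rewritten as
an $\aleph_1$-directed one~\cite[Theorem~1.5 and Remark~1.21]{AR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pure-are-colimits}]
Part~(a) follows from Theorem~\ref{factorization} and
Lemma~\ref{lenzing}.
In the notation of~\eqref{telescope-sequence}, the complex
$\fB^\bu=\cone(\fE^\bu\to\fE^\bu)$ is contractible.
So every morphism $\fT^\bu\to\fF^\bu$ extends to
$\cone(\fB^\bu\to\fT^\bu)=\Tot(\fE^\bu\to\fE^\bu\to\fT^\bu)$.
Part~(b) now follows in the same way.
\end{proof}

\section{Pure Acyclicity Implies Contraacyclicity}
\label{to-contra-secn}

The reduction to countably generated complexes below is the one made
in~\cite[Section~5]{Pbc}; for modules it goes back
to~\cite[Construction~4.3]{Neem}.

\begin{thm} \label{pure-are-contraacyclic}
If $\fP^\bu$ is a complex of projective contramodules and $\fF^\bu$ is
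a pure acyclic complex of flat contramodules, then
$\Hom^\R(\fP^\bu,\fF^\bu)$ is acyclic.
\end{thm}

\begin{proof}
After adding to $\fP^\bu$ a complex with zero differential, we may
assume that $\fP^n=\R[[Y^n]]$ for all~$n$.
Put $Y=\bigsqcup_nY^n$.

Suppose first that $Y$ is countable.
By Theorem~\ref{factorization}, a morphism from any shift of $\fP^\bu$
to $\fF^\bu$ factors through a telescope~$\fT^\bu$.
The functor $\Hom^\R(\fP^\bu,{-})$ preserves the exactness
of~\eqref{telescope-sequence}, and $\fE^\bu$ is contractible.
So $\Hom^\R(\fP^\bu,\fT^\bu)$ is acyclic, and the morphism is
null-homotopic.

In general, write $Y=\{y_\gamma\}_{\gamma<\alpha}$ for
an ordinal~$\alpha$.
Starting from $y_\gamma$ and repeatedly adjoining the supports of
the differentials, we obtain a countable subset $Y_\gamma\ni y_\gamma$
of $Y$ that spans a subcomplex.
Let $\fP_\beta^\bu$ be the subcomplex spanned by
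$\bigcup_{\gamma<\beta}Y_\gamma$.
Then $\fP_0^\bu=0$, $\fP_\alpha^\bu=\fP^\bu$, and
$\fP_\beta^\bu=\varinjlim_{\gamma<\beta}\fP_\gamma^\bu$ for limit
ordinals~$\beta$.
The inclusions $\fP_\beta^\bu\to\fP_{\beta+1}^\bu$ split termwise, and
the countable case applies to their cokernels.
Now apply Lemma~\ref{eklof} to the complexes
$\Hom^\R(\fP_\beta^\bu,\fF^\bu)$.
\end{proof}

\section{Contraacyclicity Implies Pure Acyclicity}
\label{from-contra-secn}

For the converse, we build a test complex degree by degree, in
the spirit of Neeman's argument for modules.
As in~\cite[Section~6]{Pbc}, we then replace it by a two-step projective
resolution.

\begin{thm} \label{contraacyclic-are-pure}
A contraacyclic complex $\fF^\bu$ of flat contramodules is pure acyclic.
\end{thm}

\begin{proof}
The hypothesis is invariant under shifts.
So, by Lemma~\ref{criterion}, it suffices to show that
$H^0(\fF^\bu_\fI)=0$ for every open right ideal~$\fI$.
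Let $z\in\fF^0$ represent a cocycle.
Then $dz=\sum_{w\in W}r_ww$ for a countable subset $W\subset\fF^1$ and
a zero-convergent family of coefficients $r_w\in\fI$.

We construct a morphism $f\colon\fG^\bu\to\fF^\bu$, where the terms of
$\fG^\bu$ are countably presentable, flat, and of projective dimension
at most~$1$.
Put $\fG^n=0$ for $n<0$, and
$$
 \fG^0=\R,\quad \fG^1=\R[[W]],\quad d(1)=\sum\nolimits_wr_ww,\quad
 f^0(1)=z,\quad f^1(w)=w.
$$
Suppose that the construction is done up to degree $n\ge1$.
Then $df^n$ induces a morphism $\fG^n/d\fG^{n-1}\to\fF^{n+1}$ with
countably presentable source.
Corollary~\ref{one-term} factors it as
$\fG^n/d\fG^{n-1}\to\fG^{n+1}\to\fF^{n+1}$, which defines the next term,
the next differential, and~$f^{n+1}$.
The element $1\in\fG^0$ gives a cocycle of $\fG^\bu_\fI$ mapping to
the class of~$z$.

Choose an exact sequence $0\to\fK^\bu\to\fQ^\bu\to\fG^\bu\to0$ with
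$\fQ^\bu$ a free complex.
The terms of $\fK^\bu$ are projective, hence so are those of
$\fP^\bu=\cone(\fK^\bu\to\fQ^\bu)$.
By Theorem~\ref{background}(b), the map $\fP^\bu_\fI\to\fG^\bu_\fI$ is
a quasi-isomorphism.
So the class of $z$ lies in the image of
$H^0(\fP^\bu_\fI)\to H^0(\fF^\bu_\fI)$.
This image is zero, because $\fP^\bu\to\fF^\bu$ is null-homotopic.
\end{proof}

\section{Morphisms into Complexes of Cotorsion Contramodules}
\label{cotorsion-secn}

The two theorems of this section give (iii)$\Rightarrow$(v) and
(vi)$\Rightarrow$(ii).
The transfinite argument in the first one is a known method;
see~\cite[Section~5]{Sto}, \cite[Section~4]{BCE},
and~\cite[Proposition~8.1]{PS6}.

\begin{thm} \label{closure}
Let $\fC^\bu$ be a complex of cotorsion contramodules, and let\/ $\sA$
be the class of complexes $\fG^\bu$ of flat contramodules for which
$\Hom^\R(\fG^\bu,\fC^\bu)$ is acyclic.
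Then $\sA$ contains the contractible complexes of flat contramodules and
is closed under extensions and directed colimits.
\end{thm}

\begin{proof}
The assertion about contractible complexes is clear, and so is closure
under coproducts.
The functor $\Hom^\R({-},\fC^\bu)$ is exact on short exact sequences of
complexes of flat contramodules.
Hence, if two terms of such a sequence lie in $\sA$, so does the third.
By Theorem~\ref{background}(b), $\sA$ is closed under extensions.

An infinite directed poset is the union of a well-ordered chain of
directed subposets of smaller cardinality~\cite[Lemma~1.6]{AR}.
So it remains to treat the colimit of a chain
$(\fG_\gamma^\bu)_{\gamma<\alpha}$ in $\sA$, which we do by induction on
the ordinal~$\alpha$.
For $\beta\le\alpha$, consider the exact sequence of complexes of flat
contramodules
$$
 0\rarrow\fK_\beta^\bu\rarrow\fS_\beta^\bu\rarrow\fH_\beta^\bu\rarrow0,
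 \qquad
 \fS_\beta^\bu=\coprod_{\gamma<\beta}\fG_\gamma^\bu,\quad
 \fH_\beta^\bu=\varinjlim_{\gamma<\beta}\fG_\gamma^\bu.
$$
By induction, $\fH_\beta^\bu\in\sA$ for $\beta<\alpha$.
We have $\fK_0^\bu=0$, and Corollary~\ref{exact-colimits} gives
$\fK_\beta^\bu=\varinjlim_{\gamma<\beta}\fK_\gamma^\bu$ for limit
ordinals~$\beta$.

The map from $\fS_{\beta+1}^\bu=\fS_\beta^\bu\oplus\fG_\beta^\bu$ to
$\fH_{\beta+1}^\bu=\fG_\beta^\bu$ is the identity on the second summand.
So the first projection identifies $\fK_{\beta+1}^\bu$ with
$\fS_\beta^\bu$, and $\fK_\beta^\bu\to\fK_{\beta+1}^\bu$ is injective
with cokernel~$\fH_\beta^\bu$.
Lemma~\ref{eklof}, applied to the complexes
$\Hom^\R(\fK_\beta^\bu,\fC^\bu)$, shows that $\fK_\alpha^\bu\in\sA$.
Since $\fS_\alpha^\bu\in\sA$, we conclude that $\fH_\alpha^\bu\in\sA$.
\end{proof}

The second theorem is the usual test by character modules.

\begin{thm} \label{coacyclic-are-pure}
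A complex $\fF^\bu$ of flat contramodules satisfying\/ \textup{(vi)} is
pure acyclic.
\end{thm}

\begin{proof}
Let $\N$ be a discrete module, and put $\fC_0=\N^+$.
By~\eqref{adjunction} and Theorem~\ref{background}(b), the functor
$\Hom^\R({-},\fC_0)$ is exact on short exact sequences of flat
contramodules.
Applying this to a free presentation of a flat contramodule, we see that
$\fC_0$ is cotorsion.
Theorem~\ref{background}(c) provides exact sequences
$$
 0\rarrow\fC_{j+1}\rarrow\fG^{-j}\rarrow\fC_j\rarrow0,\qquad j\ge0,
$$
with $\fG^{-j}$ flat and $\fC_{j+1}$ cotorsion.
Each $\fG^{-j}$ is cotorsion as well, being an extension of cotorsion
contramodules.
Splicing gives a resolution $\fG^\bu\to\fC_0$.

Every morphism of complexes $f\colon\fF^\bu\to\fC_0$ lifts to a morphism
$g\colon\fF^\bu\to\fG^\bu$.
Indeed, $f^0$ lifts to $g^0$ because $\Ext^{\R,1}(\fF^0,\fC_1)=0$.
Once $g^{-j}$ is chosen, $g^{-j}d$ takes values in $\fC_{j+1}$, and it
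lifts to $g^{-j-1}$ because $\Ext^{\R,1}(\fF^{-j-1},\fC_{j+2})=0$.
By~(vi), $g$ is null-homotopic, and hence so is~$f$.

The same holds for all shifts of $\fF^\bu$, so $\Hom^\R(\fF^\bu,\N^+)$
is acyclic.
By~\eqref{adjunction}, $\N\ocn\fF^\bu$ is acyclic, and
Lemma~\ref{criterion} applies.
\end{proof}

\section{Six Conditions and Three Triangulated Categories}
\label{final-secn}

We can now assemble the result.

\begin{thm} \label{main}
Let\/ $\R$ be a complete, separated topological ring in which countably
many open right ideals form a base at zero.
For every complex $\fF^\bu$ of flat left\/ $\R$-contramodules,
conditions \textup{(i)--(vi)} of the Introduction are equivalent.
\end{thm}

\begin{proof}
Theorems~\ref{pure-are-contraacyclic} and~\ref{contraacyclic-are-pure}
give (i)$\Leftrightarrow$(ii).
The other conditions form a cycle.

(ii)$\Rightarrow$(iv) follows from Theorem~\ref{pure-are-colimits}(b)
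and Lemma~\ref{telescope}.

(iv)$\Rightarrow$(iii): the complex $\Tot(\fK^\bu\to\fL^\bu\to\fM^\bu)$
has the contractible subcomplex $\Tot(\fK^\bu\to\fK^\bu\to0)$, with
the contractible quotient $\Tot(0\to\fM^\bu\to\fM^\bu)$.

(iii)$\Rightarrow$(v) follows from Theorem~\ref{closure}.

(v)$\Rightarrow$(vi) is trivial.

(vi)$\Rightarrow$(ii) is Theorem~\ref{coacyclic-are-pure}.
\end{proof}

The triangulated form of the theorem follows by general existence
results for resolutions, as it does in~\cite{Pbc}.
Write $\Hot$ for homotopy categories, and let
$\mathsf D(\R\Contra_{\mathsf{flat}})$ be the quotient of the homotopy
category of flat contramodules by the pure acyclic complexes.

\begin{cor}
Under the assumptions of Theorem~\ref{main}, the inclusions of
the projective and of the flat cotorsion contramodules into the flat
ones induce triangulated equivalences
$$
 \Hot(\R\Contra_{\mathsf{proj}})\simeq
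 \mathsf D(\R\Contra_{\mathsf{flat}})\simeq
 \Hot(\R\Contra_{\mathsf{flat}}^{\mathsf{cot}}).
$$
\end{cor}

\begin{proof}
Both functors are fully faithful, because pure acyclic complexes satisfy
(i) and~(vi).
Let $\fF^\bu$ be a complex of flat contramodules.
In a locally presentable abelian category with enough projectives, every
complex receives a morphism with contraacyclic cone from a complex of
projectives~\cite[Theorem~7.3 and Corollary~7.4]{PS4}.
For $\fF^\bu$, this cone is pure acyclic by Theorem~\ref{main}.
This proves the first equivalence.

By~\cite[Corollary~7.6 and Lemma~4.5]{PR}, there is a set $\sS$ of flat
contramodules such that $\fC$ is cotorsion whenever
$\Ext^{\R,1}(\fS,\fC)=0$ for all $\fS\in\sS$.
Write each $\fS\in\sS$ as $\fQ_\fS/\fK_\fS$ with $\fQ_\fS$ free.
Apply the small object argument~\cite[Theorem~2.1.14]{Hov} to all shifts
of the inclusions $\cone(\id_{\fK_\fS})\to\cone(\id_{\fQ_\fS})$.
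It yields a morphism $\fF^\bu\to\fG^\bu$ such that every morphism
$\fK_\fS\to\fG^n$ extends to $\fQ_\fS$; so the terms $\fG^n$ are
cotorsion.
This morphism is a transfinite composition of injections whose cokernels
are contractible complexes of flat contramodules.
By transfinite induction and Theorem~\ref{background}(b), the terms
$\fG^n$ are flat and $\N\ocn\fF^\bu\to\N\ocn\fG^\bu$ is
a quasi-isomorphism for all~$\N$.
By Lemma~\ref{criterion}, the cone of $\fF^\bu\to\fG^\bu$ is pure
acyclic.
\end{proof}

\begin{qst}
Theorem~\ref{pure-are-colimits}(a) reaches every pure acyclic complex
from contractible complexes of projective contramodules by two
successive directed colimits.
Is one enough, as it is for modules~\cite[Theorem~8.6]{Neem}?
If so, every flat contramodule would be a directed colimit of projective
ones, which is condition (C-GL1) of~\cite{PPT}.
\end{qst}

\end{document}
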